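\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newproof{proof}{Proof}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hpi}{\widehat{\pi}_0}

\begin{document}

\title{A short proof of matrix recovery for affine groups over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartusel, F\"uhr and Oussa determined the vectors whose orbits under the
$(p-1)$-dimensional irreducible representation of $\Z_p\rtimes\Z_p^*$ do matrix
recovery. They also gave an inversion algorithm and explicit generating vectors.
We derive these three results from one identity, obtained by grouping the terms
of a quadratic form along the diagonals of its matrix. The only tool is the
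orthogonality of the characters of a cyclic group. The examples are verified
simultaneously for all odd primes, by adding up a system of linear equations.
The same summation answers a question of these authors on phase retrieval over
cyclic groups of arbitrary order.
\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small phase retrieval; matrix recovery;
group frame; affine group; discrete Fourier transform}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C15; 42A38; 94A12}

\section{Introduction}

Phase retrieval, formulated for frames in \cite{BCE}, is the task of determining
a vector $f$, up to a unimodular factor, from the numbers
$|\langle f,\psi_i\rangle|$. Here $(\psi_i)_{i\in I}$ is a fixed system in a
finite-dimensional complex Hilbert space. The system \emph{does matrix recovery}
if the linear map
\[
 A\mapsto(\langle A\psi_i,\psi_i\rangle)_{i\in I}
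\]
is injective on the space of all linear operators; see \cite{BBCE}. This property
implies phase retrieval, because $A=ff^*$ produces the measurements
$|\langle f,\psi_i\rangle|^2$.

Bartusel, F\"uhr and Oussa \cite{BFO} proved that matrix recovery is possible with
a single orbit of the affine group of a prime field, acting on the vectors with
zero sum. Their main result has three parts: a necessary and sufficient condition
on the generating vector, a recovery algorithm, and explicit examples
\cite[Theorem~6.5, Corollary~6.6, Theorem~6.7]{BFO}. For the first two they
decompose the conjugation representation by an intertwining operator, and then
use the unitary dual and the Fourier inversion formula of the affine group. The
third is proved by Gaussian elimination.

The result has been revisited since. Li \cite{Li} studies the conditioning of the
problem for real generating vectors. His derivation of the criterion
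\cite[Propositions~3.1 and~6.1]{Li} retains the intertwining operator, applies
Schur orthogonality to the irreducible representation, and identifies the
resulting block by a second change of variables. He treats the examples through a
Gram matrix and the spectrum of a path graph \cite[Lemmas~4.2 and~5.1]{Li}. Cheng
\cite{Cheng} established existence and a characterization of generating vectors
over all finite fields, in a paper that analyzes frame operators on isotypic
components. (We know that paper only from the account in \cite[Section~2]{Li}.)
F\"uhr \cite{Fuehr} obtained an analogous criterion for continuous wavelet
transforms by computing the commuting algebra of the conjugation representation.

\subsection*{Overview of the paper}

We prove all three parts of the result of \cite{BFO}, for complex generating
vectors, without decomposing any representation. Lemma~\ref{lem:id} writes the
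measurements as a trigonometric polynomial in the translation variable. Each
coefficient involves just one diagonal of the unknown matrix, and the matrix
appearing in the criterion is visible in the formula. Comparing coefficients gives
necessity, sufficiency and the algorithm together (Theorem~\ref{thm:crit} and
Corollary~\ref{cor:alg}). No intertwining operator, irreducibility statement,
Schur orthogonality or nonabelian Fourier transform is needed. For the examples
(Theorem~\ref{thm:ex}), a single summation replaces both the elimination in
\cite{BFO} and the spectral computation in \cite{Li}, and the prime $3$ needs no
separate argument. Section~\ref{sec:cyclic}, which is not part of this proof,
settles the question on cyclic groups posed in \cite[Remark~6.12]{BFO}.

The ingredients have precedents. Separating the diagonals of a matrix by a
discrete Fourier transform is a standard device for short-time Fourier
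measurements; see Bendory and Eldar \cite{BE}, and compare \cite{BF}. Up to
relabelling, our indexing of matrix entries is the one underlying
\cite[Proposition~6.4]{BFO}, and the difference of the two indices is also used as
a coordinate in \cite{Fuehr}. The vectors in Theorem~\ref{thm:ex} include the
two-level vectors of \cite{Li}. The reordering of rows in its proof comes from
\cite{BFO}, and was interpreted as a path graph in \cite{Li}. Our contribution is
to show that these elementary steps already make up a complete proof. None of the
cited results is used in it.

\section{Setup: The affine group and its orbits}

Fix a prime $p>2$ and put $\omega=e^{2\pi i/p}$. Indices are computed in the field
$\Z_p$, and scalar products are linear in the first argument. The group
$G=\Z_p\rtimes\Z_p^*$ acts on
$\mathcal H_0=\{f\in\C^{\Z_p}:\sum_n f(n)=0\}$ by
\[
 (\pi_0(k,l)f)(n)=f(l^{-1}(n-k)).
\]
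The Fourier transform $\widehat f(m)=p^{-1/2}\sum_n f(n)\omega^{-mn}$ maps
$\mathcal H_0$ unitarily onto $\C^{\Z_p^*}$. Substituting $ln+k$ for $n$ in this
sum shows that it carries $\pi_0$ to
\[
 (\hpi(k,l)\varphi)(m)=\omega^{-km}\varphi(lm),\qquad \varphi\in\C^{\Z_p^*}.
\]
Matrix recovery is unaffected by unitary maps, and by multiplying the generating
vector with a nonzero scalar. We therefore work with $\hpi$.

Let $T=\{1,\dots,p-2\}=\Z_p\setminus\{0,-1\}$. To $\varphi\in\C^{\Z_p^*}$ we attach
the matrices
\begin{align*}
 C_\varphi(l,n)&=|\varphi(ln)|^2 &&(l,n\in\Z_p^*),\\
 B_\varphi(m,t)&=\varphi(mt)\overline{\varphi(m(t+1))} &&(m\in\Z_p^*,\ t\in T),
\end{align*}
and, for each character $\chi$ of $\Z_p^*$, the number
\[
 c_\varphi(\chi)=\sum_{m\in\Z_p^*}|\varphi(-m)|^2\chi(m).
\]

\section{Matrix recovery for $\pi_0$}

We list the entries of a matrix $A\in\C^{\Z_p^*\times\Z_p^*}$ by cyclic diagonals:
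\[
 a_0(n)=A(n,n)\quad(n\in\Z_p^*),\qquad
 a_d(t)=A(d(t+1),dt)\quad(d\in\Z_p^*,\ t\in T).
\]
Every entry is listed exactly once, since a position $(m,n)$ with $m\neq n$
corresponds to $d=m-n$ and $t=n/d$. The whole proof rests on the following
identity.

\begin{lemma}\label{lem:id}
The measurements $F(k,l)=\langle A\hpi(k,l)\varphi,\hpi(k,l)\varphi\rangle$ satisfy
\begin{equation}\label{eq:id}
 F(k,l)=(C_\varphi a_0)(l)+\sum_{d\in\Z_p^*}\omega^{kd}\,(B_\varphi a_d)(dl).
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\[
 F(k,l)=\sum_{m,n\in\Z_p^*}\omega^{k(m-n)}\,\varphi(ln)\overline{\varphi(lm)}\,A(m,n).
\]
The term with $m=n$ is $C_\varphi(l,n)a_0(n)$, and the term with
$(m,n)=(d(t+1),dt)$ is $\omega^{kd}B_\varphi(dl,t)a_d(t)$. \qed
\end{proof}

We state the criterion and the algorithm, and then prove them together.

\begin{theorem}[{\cite[Theorem~6.5]{BFO}}]\label{thm:crit}
For $\varphi\in\C^{\Z_p^*}$, the orbit $\hpi(G)\varphi$ does matrix recovery if
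and only if both of the following hold:
\begin{enumerate}
\item[(i)] $c_\varphi(\chi)\neq0$ for every character $\chi$ of $\Z_p^*$;
\item[(ii)] $B_\varphi$ has a left inverse $B_\varphi^\dagger$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary~6.6]{BFO}}]\label{cor:alg}
Under conditions (i) and (ii), $A$ is obtained from $F$ as follows.
\begin{enumerate}
\item Compute $F_d(l)=p^{-1}\sum_{k\in\Z_p}\omega^{-kd}F(k,l)$ for $d\in\Z_p$ and
$l\in\Z_p^*$.
\item The entries on the main diagonal are
\[
 A(n,n)=\frac1{p-1}\sum_\chi\frac{\chi(-n)}{c_\varphi(\chi)}
 \sum_{l\in\Z_p^*}F_0(l)\chi(l).
\]
\item The other entries are
\[
 A(d(t+1),dt)=\sum_{m\in\Z_p^*}B_\varphi^\dagger(t,m)\,F_d(m/d)
 \qquad(d\in\Z_p^*,\ t\in T).
\]
\end{enumerate}
Applied to $F(k,l)=|\langle f,\hpi(k,l)\varphi\rangle|^2$, these steps return
$A=ff^*$. A nonzero $f$ is then, up to a unimodular factor, the eigenvector for
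the nonzero eigenvalue of $A$ with $\|f\|^2=\operatorname{trace}(A)$.
\end{corollary}

\begin{proof}
Orthogonality of the functions $k\mapsto\omega^{kd}$ turns \eqref{eq:id} into the
equivalent system
\begin{equation}\label{eq:sys}
 F_0=C_\varphi a_0,\qquad F_d(m/d)=(B_\varphi a_d)(m)\quad(d,m\in\Z_p^*).
\end{equation}
The vectors $a_0,\dots,a_{p-1}$ can be prescribed independently. Hence
$A\mapsto F$ is injective if and only if $C_\varphi$ and $B_\varphi$ are both
injective. For $B_\varphi$ this is condition (ii), and applying
$B_\varphi^\dagger$ to \eqref{eq:sys} gives step~3.

For $C_\varphi$, the substitution $m=-ln$ yields
\[
 (C_\varphi\chi)(l)=\sum_{n}|\varphi(ln)|^2\chi(n)
 =c_\varphi(\chi)\,\overline{\chi(-l)}.
\]
The characters form a basis of $\C^{\Z_p^*}$, so $C_\varphi$ is injective exactly
when (i) holds. In that case $C_\varphi^{-1}\overline\chi$ is the function
$n\mapsto\chi(-n)/c_\varphi(\chi)$. Applying $C_\varphi^{-1}$ to the expansion
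$F_0=(p-1)^{-1}\sum_\chi\bigl(\sum_lF_0(l)\chi(l)\bigr)\overline\chi$ gives
step~2. The last assertion follows from
$\langle ff^*x,x\rangle=|\langle f,x\rangle|^2$. \qed
\end{proof}

It remains to exhibit vectors satisfying (i) and (ii). Write $\mathbf 1$ for the
constant function $1$ on $\Z_p^*$, and $\delta_s$ for the indicator function of
$\{s\}$.

\begin{theorem}\label{thm:ex}
Let $\varphi=\mathbf 1+b\,\delta_1$, where $b$ is real and
$b\notin\{0,-2,-(p-1)/2\}$. Then $\hpi(G)\varphi$ does matrix recovery. In
particular, this holds for the vectors of \cite[Theorem~6.7]{BFO}, namely
$\mathbf 1-\delta_1$ for $p\ge5$, and $(1,2)=2(\mathbf 1-\frac12\delta_1)$ for
$p=3$.
\end{theorem}

\begin{proof}
Since $|\varphi|^2=\mathbf 1+b(b+2)\delta_1$, we have
$c_\varphi(\chi)=b(b+2)\chi(-1)\neq0$ for nontrivial $\chi$. The trivial character
gives $\|\varphi\|^2>0$. This is (i).

For (ii), note that $B_\varphi(1/s,t)=\varphi(t/s)\varphi((t+1)/s)$ equals $1+b$
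for $t\in\{s,s-1\}$, and $1$ otherwise. Given $v\in\C^T$, put $v(0)=v(p-1)=0$ and
$\sigma=\sum_tv(t)$. Then
\begin{equation}\label{eq:path}
 (B_\varphi v)(1/s)=\sigma+b\,\bigl(v(s)+v(s-1)\bigr),\qquad s=1,\dots,p-1.
\end{equation}
Suppose that $B_\varphi v=0$. Adding these $p-1$ equations gives
$(p-1+2b)\sigma=0$, so $\sigma=0$. Thus $v(s)=-v(s-1)$ for $s=1,\dots,p-1$, and
$v(0)=0$ forces $v=0$. \qed
\end{proof}

This completes the proof of the main result of \cite{BFO}. For the permutation
representation it reads as follows.

\begin{corollary}
Let $\psi(k)=\delta_0(k)-p^{-1}(1+\omega^k)$ if $p\ge5$, and
$\psi(k)=\omega^k+2\omega^{2k}$ if $p=3$. Then $\pi_0(G)\psi$ does matrix recovery
on $\mathcal H_0$. So does the orbit of almost every vector in $\mathcal H_0$.
\end{corollary}

\begin{proof}
The Fourier transform of $\psi$ vanishes at $0$, and on $\Z_p^*$ it equals
$p^{-1/2}(\mathbf 1-\delta_1)$ or $\sqrt3\,(1,2)$, respectively. The generating
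vectors that fail are the zeros of
$\det(C_\varphi)\det(B_\varphi^*B_\varphi)$. This is a polynomial in the real and
imaginary parts of $\varphi$, and it is nonzero by Theorem~\ref{thm:ex}. \qed
\end{proof}

\begin{remark}
The algorithm in \cite[Corollary~6.6]{BFO} is written in terms of
\[
 \tilde\chi(F)=\sum_{k,l}F(k,l)\chi(l),\qquad
 \hpi(F)=\sum_{k,l}F(k,l)\hpi(k,l).
\]
For completeness we recover that form. Its first step computes $A(-n,-n)$, and
agrees with our step~2 because $\tilde\chi(F)=p\sum_lF_0(l)\chi(l)$. Its second
step computes
\[
 A_2'(d,n)=A\Bigl(\frac{d}{1-n},\frac{dn}{1-n}\Bigr)\qquad(2\le n\le p-1),
\]
using the permutation matrices $(\Omega_0f)(m)=f(-m)$ and
$(\Omega_1f)(t)=f(1+t^{-1})$. By \eqref{eq:sys},
\[
 \hpi(F)(d,m)=pF_d(m/d)=p\,(B_\varphi a_d)(m).
\]
Since $B_\varphi(-m,t)=\overline{B_\varphi(m,-1-t)}$, this says that
$\hpi(F)\Omega_0^T=p\,YB_\varphi^*$, where $Y(d,t)=a_d(-1-t)$. Moreover
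$(Y\Omega_1)(d,n)=Y(d,(n-1)^{-1})=A_2'(d,n)$. Therefore
\[
 A_2'=p^{-1}\,\hpi(F)\,\Omega_0^T\,(B_\varphi^\dagger)^*\,\Omega_1 .
\]
(The arXiv version of \cite{BFO} has the factor $p$ here, which should read
$p^{-1}$.) The third step puts these entries back in their places.
\end{remark}

\begin{remark}
For the vectors of Theorem~\ref{thm:ex}, no left inverse has to be computed. Fix
$d\ne0$ and put $y(s)=F_d(1/(ds))$. Solving \eqref{eq:path} with $v=a_d$ gives
\[
 \sigma=\frac1{p-1+2b}\sum_{s=1}^{p-1}y(s),\qquad
 A(d(t+1),dt)=\frac1b\sum_{s=1}^{t}(-1)^{t-s}\bigl(y(s)-\sigma\bigr).
\]
The main diagonal follows from $F_0(1/n)=\operatorname{trace}(A)+b(b+2)A(n,n)$
and $\sum_lF_0(l)=\|\varphi\|^2\operatorname{trace}(A)$.

The three excluded values of $b$ do fail. Condition (i) is violated for
$b\in\{0,-2\}$. For $b=-(p-1)/2$, equation \eqref{eq:path} shows that $B_\varphi$
annihilates the indicator function of the odd numbers in $T$. This explains why
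$\mathbf 1-\delta_1$ cannot be used for $p=3$.
\end{remark}

\begin{remark}
Parseval's identity and \eqref{eq:sys} give
\[
 \|F\|^2=p\,\|C_\varphi a_0\|^2+p\sum_{d\neq0}\|B_\varphi a_d\|^2,
\]
from which the stability bound of \cite[Proposition~3.1]{Li} can be read off.
Also, Lemma~\ref{lem:id}, Theorem~\ref{thm:crit} and Corollary~\ref{cor:alg} hold
with the same proofs over any finite field $\mathbb F_q$ with $q>2$, the setting
of \cite{Cheng}. One replaces $p$ by $q$, takes $T=\mathbb F_q\setminus\{0,-1\}$,
and uses a nontrivial additive character in place of $x\mapsto\omega^x$.
\end{remark}

\section{Phase retrieval for general cyclic groups}\label{sec:cyclic}

Let $N\ge3$ be an integer and $\zeta=e^{2\pi i/N}$. A vector $f\in\C^{\Z_N}$ with
zero sum has the form $f(k)=\sum_{n\in\Z_N}u(n)\zeta^{kn}$ with $u(0)=0$. For
$s\neq0$, let $P_sf$ be the result of deleting the term $n=s$. It was deduced in
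\cite[Remark~6.12]{BFO} that the moduli $|P_sf|$ determine $f$ up to phase when
$N\geq5$ is prime, and the case of other $N$ was left open there. The summation
used for Theorem~\ref{thm:ex} decides it. We are not aware of an earlier answer.

\begin{theorem}
The functions $|P_sf|$, $s\in\Z_N\setminus\{0\}$, determine every zero-sum vector
$f$ up to a unimodular factor if and only if $N$ is odd and $N\ge5$.
\end{theorem}

\begin{proof}
Let $N\ge5$ be odd. Put $v_d(n)=u(n+d)\overline{u(n)}$ and
$\sigma_d=\sum_nv_d(n)$, and note that $v_d(0)=v_d(-d)=0$. The coefficient of
$\zeta^{kd}$ in $|P_sf(k)|^2$ is
\[
 \sigma_0-v_0(s)\quad\text{if }d=0,\qquad
 \sigma_d-v_d(s)-v_d(s-d)\quad\text{if }d\ne0.
\]
Summing over $s\ne0$ gives $(N-2)\sigma_0$ and $(N-3)\sigma_d$, respectively. So
the data determine every $\sigma_d$. They then determine $v_0$ and, for $d\neq0$,
the function $w_d(s)=v_d(s)+v_d(s-d)$, whose value at $s=0$ is zero. As $N$ is
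odd, a telescoping sum yields
\[
 2v_d(n)=\sum_{j=0}^{N-1}(-1)^jw_d(n-jd).
\]
Hence $uu^*$ is determined, and with it $f$ up to a unimodular factor.

If $N\geq4$ is even, take $f_\pm(k)=\zeta^k(1\pm i(-1)^k)$, which has the two
nonzero frequencies $1$ and $1+N/2$. Both $|P_sf_+|$ and $|P_sf_-|$ are constant,
equal to $1$ if $s$ is one of these frequencies and to $\sqrt2$ otherwise. If
$N=3$, take $f_\pm(k)=\zeta^k\pm\zeta^{2k}$, for which $|P_sf_\pm|=1$. In both
cases $f_+$ and $f_-$ are linearly independent. \qed
\end{proof}

\end{document}
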